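\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{openquestion}{Open Question}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\M{{\mathcal M}}
\def\tf{\mathring{\nabla}}
\def\div{\operatorname{div}}
\def\supp{\operatorname{supp}}

\title[Best constants for limiting Sobolev inequalities]{Best constants for a family of higher order limiting Sobolev inequalities in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 46E35, Secondary 35A23}

\begin{abstract}
We determine the best constant and all the extremals in a two-parameter family of limiting Sobolev inequalities with $L^1$ data and Hilbertian target. If $\tf^k u$ denotes the trace-free part of $\nabla^k u$, then for all $N\ge2$ and $k\ge1$
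\[ \|u\|_{\dot H^{k-N/2}}\le C_{N,k}\int_{\R^N}|\tf^k u| \]
with an explicit $C_{N,k}$, and equality holds only for multiples, translates and dilates of $(1-|x|^2)_+^{k-1}$. For $N=2k$ this is a sharp Sobolev inequality of order $k$ into $L^2(\R^N)$. The family also contains Strauss' inequality for incompressible fields in the plane, the Hilbertian Bourgain--Brezis inequality for closed currents, and an inequality for the linearized Weyl tensor. In each case the extremal measure is carried by a round sphere.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $N\ge2$ and $1\le k\le N$. The limiting case of Sobolev's inequality reads
\begin{equation}\label{eq:sob}
\|u\|_{L^{N/(N-k)}}\le C\int_{\R^N}|\nabla^k u|\,dx,\qquad u\in C^\infty_c(\R^N).
\end{equation}
Its best constant is known at both ends of the range of $k$. For $k=1$ it is the isoperimetric constant \cite{FF,Maz60}. For $k=N$ it was found by Humbert and Nazaret in the plane and by Shafrir \cite{Sh} in general, and Shafrir and Spector \cite{SS} extended this to further embeddings into $L^\infty$.

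After the work of Strauss \cite{St}, Bourgain and Brezis \cite{BB}, and Lanzani and Stein \cite{LS}, Van Schaftingen \cite{VS} showed that $\nabla^k$ can be replaced in \eqref{eq:sob} by any elliptic and canceling operator; see also \cite{GRVS}. Brezis and Van Schaftingen \cite{BVS} raised the problem of finding best constants and optimizers in this theory. They considered the circulation inequality $|\int_\Gamma\varphi\cdot t|\le C|\Gamma|\,\|\nabla\varphi\|_{L^N}$ and solved the problem for $N=2$, where the norm of $\varphi$ is Hilbertian. For targets with a finite exponent, the published answers that we know all concern first order operators. In this paper we solve the problem for Hilbertian targets and a family of operators that contains every order in every dimension.

Our starting point is the method of \cite{Sh,SS}. There one observes that the tensor field $|x|^N\nabla^N\log|x|$ has constant length and that its $N$-fold divergence is a multiple of $\delta_0$. This is proved by symmetry and homogeneity, and the multiple is read off from a test function aligned with the field. The Cauchy--Schwarz inequality then gives the sharp bound on the value of $u$ at one point. We apply the same scheme to pairs of points. Let
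\[ R_z=I-2\,\frac{z\otimes z}{|z|^2},\qquad z\ne0, \]
be the reflection in $z^\perp$. Let $K(z)$ act as $R_z^{\otimes k}$ on trace-free symmetric $k$-tensors, and as zero on their orthogonal complement. Then $K$ has constant length, and when $N=2k$ it turns out that
\begin{equation}\label{eq:pde}
(-1)^k\div_{2k}K=C_{N,k}^{-2}\,\delta_0,
\end{equation}
where $\div_{2k}$ is the divergence in all $2k$ indices and $C_{N,k}$ is given below. Moreover, $R_{x-y}$ maps the outer normal of a sphere at $y$ to its outer normal at $x$. Hence $K$ is aligned with any function whose trace-free $k$th derivative is a normal layer on a sphere.

To state the result, let $\tf^k u$ be the orthogonal projection of $\nabla^k u$ onto the trace-free symmetric tensors. For instance, $\tf^2u=\nabla^2u-\frac1N(\Delta u)I$. Tensors carry the Euclidean norm, $B$ is Euler's Beta function, and
\[ \hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx,\qquad \|f\|^2_{\dot H^s}=\int_{\R^N\setminus\{0\}}(2\pi|\xi|)^{2s}|\hat f(\xi)|^2\,d\xi . \]

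\begin{theorem}\label{thm:scalar}
Let $N\ge2$ and $k\ge1$, and set
\[ C_{N,k}^2:=\frac{B(N-1,k)}{(4\pi)^{N/2}\,\Gamma(N/2)}\ \prod_{j=1}^{k-1}\frac{N-2+2j}{N-2+j}. \]
Let $u\in L^q(\R^N)$ be real valued, for some $1\le q<\infty$, and suppose that $\tf^ku$ is a finite measure. Then
\begin{equation}\label{eq:scalar}
\|u\|_{\dot H^{k-N/2}}\le C_{N,k}\int_{\R^N}|\tf^k u|.
\end{equation}
Equality holds if and only if $u=c\,(r^2-|x-x_0|^2)_+^{k-1}$ for some $c\in\R$, $r>0$ and $x_0\in\R^N$. The constant is already optimal in $C^\infty_c(\R^N)$.
\end{theorem}

For $k=1$ the extremal is understood as the characteristic function of a ball. When $N=2k$, the left side of \eqref{eq:scalar} is the $L^2$ norm, which is the norm in \eqref{eq:sob}. The case $k=1$ is then the planar isoperimetric inequality, and the next one is
\begin{equation}\label{eq:four}
\|u\|_{L^2(\R^4)}\le\frac1{12\pi}\int_{\R^4}\Big|\nabla^2u-\frac{\Delta u}{4}\,I\Big|.
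\end{equation}
For comparison, $1/(12\pi)\approx0.0265$, while combining the sharp first order inequalities \cite{FF,Ta} gives $0.0311$, with the whole Hessian on the right. The case $N=k=2$ gives the best constant in Strauss' inequality \cite{St} for incompressible fields. We write $Ev=\frac12(\nabla v+\nabla v^T)$.

\begin{corollary}\label{cor:strauss}
If $v\in L^2(\R^2;\R^2)$, $\div v=0$ and $Ev$ is a finite measure, then
\[ \|v\|_{L^2}\le\frac1{2\sqrt\pi}\int_{\R^2}|Ev|. \]
Equality holds if and only if $v=c\,(x-x_0)^\perp$ in a disc centered at $x_0$ and $v=0$ outside it.
\end{corollary}

We have no proof of the corresponding Lebesgue inequality outside the Hilbertian case.

\begin{openquestion}
Let $2\le k<N$ and $N\ne2k$. Does $(1-|x|^2)_+^{k-1}$ maximize $\|u\|_{L^{N/(N-k)}}\big/\int|\tf^ku|$?
\end{openquestion}

We turn to the general family, in which spheres of codimension $p$ replace spheres of codimension one. Throughout the paper we assume that
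\begin{equation}\label{eq:range}
k=1\ \text{ and }\ 1\le p\le N-1,\qquad\text{or}\qquad k\ge2\ \text{ and }\ 1\le p\le N/2,
\end{equation}
and we set $m=N-p$. We write $\Lambda^p$ for $\Lambda^p\R^N$ and extend scalar products bilinearly to complex tensors. A $p$-vector $\zeta=\zeta_1\wedge\dots\wedge\zeta_p$ with $\zeta_i\in\C^N$ is called \emph{null} if $\zeta_i\cdot\zeta_j=0$ for all $i,j$. For $k\ge2$, let $W\subset(\Lambda^p)^{\otimes k}$ be the space of real tensors in the complex span of the $\zeta^{\otimes k}$ with $\zeta$ null. For $k=1$, let $W=\Lambda^p$. Let $P$ be the orthogonal projection onto $W$. On functions with values in $(\Lambda^{p-1})^{\otimes k}$ we consider the operator of order $k$
\[ \A=P\,d^{\otimes k},\qquad\text{with symbol}\quad \A(\xi)=P\,(\xi\wedge\cdot\,)^{\otimes k}. \]
It is $\tf^k$ when $p=1$ and the exterior derivative when $k=1$. When $p=k=2$ it is a multiple of the linearized Weyl tensor.

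Let $W_\xi$ be the image of $\A(\xi)$. We denote by $\M$ the space of finite $W$-valued measures $F$ such that $\hat F(\xi)\in W_\xi\otimes\C$ for all $\xi\neq0$, and by $\|F\|$ the total variation of $F$. The space $\M$ contains every finite measure of the form $\A u$ with $u$ a tempered distribution. Write $\R^N=\R^{m+1}\times\R^{p-1}$ and $\sigma=e_{m+2}\wedge\dots\wedge e_N$, with $\sigma=1$ if $p=1$. On the unit sphere $S^m$ of $\R^{m+1}$ we define
\begin{equation}\label{eq:F0}
F_0=P(x\wedge\sigma)^{\otimes k}\ \mathcal H^m|_{S^m}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}, and set
\[ S:=\frac{B(N-p,k)}{(4\pi)^{N/2}\,\Gamma(N/2)}. \]
Then every $F\in\M$ satisfies
\begin{equation}\label{eq:main}
\|F\|^2_{\dot H^{-N/2}}\le S\,\|F\|^2 .
\end{equation}
Equality holds if and only if $F$ is a real multiple of the image of $F_0$ under a similarity of $\R^N$. The constant is already optimal among the measures $\A u$ with $u\in C^\infty_c$.
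\end{theorem}

For $k=1$, the Hodge star identifies $\M$ with the $m$-dimensional currents of finite mass without boundary. The theorem then gives the best constant in the Bourgain--Brezis estimate of such currents against forms in $\dot H^{N/2}$, and says that only round $m$-spheres attain it. The first case with $k\ge2$ and $p\ge2$ is the following. Here $\mathcal W(h)$ is the derivative at $t=0$ of the Weyl tensor of the metric $I+th$, and $|\mathcal W|^2=\sum\mathcal W_{ijkl}^2$.

\begin{corollary}\label{cor:weyl}
Let $h\in L^2(\R^4)$ be a symmetric, trace-free and divergence-free $2$-tensor, and suppose that $\mathcal W(h)$ is a finite measure. Then
\[ \|h\|_{L^2}\le\frac1{4\sqrt3\,\pi}\int_{\R^4}|\mathcal W(h)|. \]
Equality is attained by some $h\neq0$, and for every such $h$ the measure $\mathcal W(h)$ is carried by a round $2$-sphere.
\end{corollary}

\begin{remark}
With an unspecified constant these inequalities follow from \cite{VS}, and part of the case $k=1$ is known in sharp form. For $p=1$ it follows from the coarea formula and the Riesz rearrangement inequality. For divergence-free fields, $p=N-1$, the inequality with this constant is due to Maz'ya and Shaposhnikova \cite{Maz10,MS}, who use the bounded kernel $z\otimes z/|z|^2$; see also \cite{Mi}. For a single closed curve it is, in integral geometric form, the inequality of Banchoff and Pohl \cite{BP}. The kernel $R_{x-y}$ is H\'elein's calibration of the planar isoperimetric inequality \cite{He}, and its tensor powers are familiar from the intertwining operators of the conformal group \cite{KS}. As far as we know, all cases with $k\ge2$ are new. Our results do not give the best constant in \eqref{eq:sob} itself, nor that of \cite{BVS} for the norm $\|\nabla\varphi\|_{L^N}$ when $N\ge3$.
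\end{remark}

Section \ref{sec:prelim} contains the algebraic facts that we need and the computations for $F_0$. In Section \ref{sec:kernel} we prove the identity behind \eqref{eq:pde} and derive an exact formula for the deficit in \eqref{eq:main}. Section \ref{sec:proofs} settles the cases of equality and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

The group $O(N)$ acts orthogonally on $W$. The action commutes with $P$, and its restriction to $SO(N)$ is not trivial. We have $W_{g\xi}=gW_\xi$ for $g\in O(N)$ and $W_{t\xi}=W_\xi$ for $t\ne0$, so $W_\xi$ depends smoothly on $\xi\ne0$. By a \emph{test $p$-vector} we mean a null $p$-vector if $k\ge2$, and any decomposable complex $p$-vector if $k=1$. For such $\zeta$ we have $Pw\cdot\zeta^{\otimes k}=w\cdot\zeta^{\otimes k}$, and these products determine $Pw$. For a subspace $V\subset\R^N$, we regard $O(V)$ as acting trivially on $V^\perp$.

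\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[(i)] Every $O(N)$-invariant quadratic form on $W$, and every $O(\xi^\perp)$-invariant quadratic form on $W_\xi$, is a multiple of $|w|^2$.
\item[(ii)] $R_\xi w=(-1)^kw$ for $w\in W_\xi$.
\item[(iii)] The number $\tau=|P\nu^{\otimes k}|^2$ is positive and is the same for all real decomposable unit $p$-vectors $\nu$.
\item[(iv)] If $w\in W_\eta$ for all $\eta\ne0$ in a subspace of dimension $p+1$, then $w=0$.
\item[(v)] If $w\in W\setminus\{0\}$ is fixed by $O(V)$, then $\dim V\le m$. If $\dim V=m$, then $w$ is a multiple of $P\nu^{\otimes k}$, where $\nu$ is a unit $p$-vector of $V^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (ii) follows from $R_\xi(\xi\wedge\beta)=-\xi\wedge\beta$. Suppose first that $k=1$. Then (i) expresses the irreducibility of exterior powers under the orthogonal group, and (iii) is trivial. For (iv), a nonzero $p$-vector is not divisible by $p+1$ independent vectors. For (v), a $p$-vector fixed by $O(V)$ lies in $\Lambda^pV^\perp$. From now on let $k\ge2$.

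(i) Choosing a Hermitian orthogonal basis of its span, we see that a nonzero null $p$-vector is a multiple of
\begin{equation}\label{eq:null}
\zeta=(a_1+ib_1)\wedge\dots\wedge(a_p+ib_p),\qquad a_1,b_1,\dots,a_p,b_p\in\R^N\text{ orthonormal}.
\end{equation}
These $\zeta$ form a single orbit of $O(N)$. The rotations of the plane spanned by $a_j,b_j$ act on $\Lambda^p\otimes\C$ with weights $0$ and $\pm1$. Only the multiples of $\zeta$ have the same $p$ weights as $\zeta$, and these weights are extremal. Hence the joint weight space of $\zeta^{\otimes k}$ is a line. An operator on $W$ that commutes with $O(N)$ therefore has all the $\zeta^{\otimes k}$ as eigenvectors, with the same eigenvalue, and so it is a scalar. This proves the first claim.

Next, $\A(\xi)\beta\cdot\zeta^{\otimes k}=\beta\cdot(\iota_\xi\zeta)^{\otimes k}$, and the contraction $\iota_\xi\zeta$ is a null $(p-1)$-vector of $\xi^\perp$. Let $W'$ be the space defined like $W$, with $(\xi^\perp,p-1)$ in place of $(\R^N,p)$, and let $W'=\R$ if $p=1$. Then $\A(\xi)\beta$ depends only on the projection of $\beta$ onto $W'$, whence
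\begin{equation}\label{eq:Wprime}
W_\xi=\A(\xi)W'.
\end{equation}
Invariant forms on $W_\xi$ pull back to invariant forms on $W'$, and these are proportional by the first claim.

(iii) The $p$-vectors $\nu$ form one orbit. For $\nu=a_1\wedge\dots\wedge a_p$ and $\zeta$ as in \eqref{eq:null} we have $\nu\cdot\zeta=1$, so $P\nu^{\otimes k}\ne0$.

(iv) Given an orthonormal basis $(e_i)$, let $L_{ij}$ be the action on $W$ of the infinitesimal rotation $e_i\wedge e_j$. By (i) there are constants $c>0$ and $c'$, independent of the basis, such that
\[ \sum_{i<j}|L_{ij}w|^2=c|w|^2\ \text{ on }W,\qquad \sum_j|L_{ij}w|^2=c'|w|^2\ \text{ on }W_{e_i}. \]
Suppose that $w\in W_\eta$ for all $\eta\neq0$ in the span $\Pi$ of $e_1,\dots,e_r$. By (ii), $w$ is fixed by $SO(\Pi)$, so $L_{ij}w=0$ for $i,j\le r$. Summing the second identity over $i\le r$ gives
\[ rc'|w|^2=c|w|^2-\sum_{r<i<j}|L_{ij}w|^2 . \]
For $r=p$ this applies to $w=P(e_1\wedge\dots\wedge e_p)^{\otimes k}\ne0$, for which the last sum vanishes. Thus $c=pc'$. For $r=p+1$ we get $(p+1)c'|w|^2\le pc'|w|^2$, and so $w=0$.

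(v) Put $f(\zeta_1,\dots,\zeta_p)=w\cdot(\zeta_1\wedge\dots\wedge\zeta_p)^{\otimes k}$, and split $\zeta_i=\zeta_i'+\zeta_i''$ along $V$ and $V^\perp$. By the first fundamental theorem for the orthogonal group \cite[Chapter II]{We}, the $O(V)$-invariant polynomial $f$ is a polynomial in the $\zeta_i''$ and the products $\zeta_i'\cdot\zeta_j'$. On null frames $\zeta_i'\cdot\zeta_j'=-\zeta_i''\cdot\zeta_j''$, so there $f$ depends only on the $\zeta_i''$.

A change of frame by $g\in GL_p(\C)$ multiplies $f$ by $(\det g)^k$. If the $\zeta_i''$ are linearly dependent, some $g$ with $\det g=2$ leaves them unchanged, and so $f=0$ on that null frame. Hence $w\ne0$ requires $\dim V^\perp\ge p$. If $\dim V^\perp=p$, independent $\zeta_i''$ can be brought to a fixed basis of $V^\perp$ by a change of frame. Then $f=C(\nu\cdot\zeta)^k$ on all null frames, for a constant $C$, that is, $w=C\,P\nu^{\otimes k}$.
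\end{proof}

We also need a classical property of the inversion $x^*=x/|x|^2$.

\begin{lemma}\label{lem:inv}
For distinct $x,y\ne0$ we have $R_{x-y}=R_x\,R_{x^*-y^*}\,R_y$.
\end{lemma}

\begin{proof}
The four reflections fix the orthogonal complement of a plane containing $x$ and $y$. Identify this plane with $\C$. Then $R_vt=-(v/\bar v)\,\bar t$, so $R_xR_vR_y=R_{x\bar vy}$. For $v=1/\bar x-1/\bar y$ we have $x\bar vy=y-x$.
\end{proof}

The measure $F_0$ plays the part that the truncated logarithm plays in \cite{SS}. It will identify the constant and also show that it is sharp.

\begin{proposition}\label{prop:test}
There is a compactly supported measure $u_0$ with $\A u_0=F_0$. For $p=1$ it is a multiple of $(1-|x|^2)_+^{k-1}$. Moreover,
\[ \|F_0\|^2_{\dot H^{-N/2}}=S\,\|F_0\|^2>0 . \]
\end{proposition}

\begin{proof}
Write $x=(x',x'')\in\R^{m+1}\times\R^{p-1}$, and set
\[ U(x')=(1-|x'|^2)_+^{k-1},\qquad u_0=\frac{(-1)^k}{2^{k-1}(k-1)!}\,U(x')\,\delta_0(x'')\,\sigma^{\otimes k}. \]
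For a test $p$-vector $\zeta$, define $z$ by $(\xi\wedge\sigma)\cdot\zeta=\xi\cdot z$ for all $\xi$. Then $z\in\C^{m+1}$, and $z$ lies in the span of the factors of $\zeta$. So $z\cdot z=0$ if $k\ge2$, and in all cases
\[ (z\cdot\nabla)^k\,\phi(|x'|^2)=(2x'\cdot z)^k\,\phi^{(k)}(|x'|^2). \]
For $\phi(s)=(1-s)_+^{k-1}$ we have $\phi^{(k)}=(-1)^k(k-1)!\,\delta_1$, and $\delta_1(|x'|^2)=\frac12\mathcal H^m|_{S^m}$. It follows that
\[ \A u_0\cdot\zeta^{\otimes k}=(x\cdot z)^k\,\mathcal H^m|_{S^m}=F_0\cdot\zeta^{\otimes k}, \]
which proves $\A u_0=F_0$.

Let $\alpha=k+\frac{m-1}2$. By \cite[Chapter IV, Theorem 4.15]{SW},
\[ \hat U(\xi')=\pi^{1-k}(k-1)!\,|\xi'|^{-\alpha}J_\alpha(2\pi|\xi'|). \]
Since $|P(\xi\wedge\sigma)^{\otimes k}|^2=\tau|\xi'|^{2k}$, we obtain
\[ |\hat F_0(\xi)|^2=4\pi^2\tau\,|\xi'|^{1-m}J_\alpha(2\pi|\xi'|)^2 . \]
We integrate first in $\xi''$ and then in $r=|\xi'|$, using
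\[ \int_{\R^{p-1}}\frac{d\xi''}{|\xi|^N}=\frac{\pi^{\frac{p-1}2}\Gamma(\frac{m+1}2)}{\Gamma(\frac N2)\,r^{m+1}},\qquad
\int_0^\infty \frac{J_\alpha(2\pi r)^2}{r^m}\,dr=\frac{\pi^{m-1}B(m,k)}{2\,\Gamma(\frac{m+1}2)^2}. \]
The second formula is the Weber--Schafheitlin integral \cite[\S13.41]{Wa}. With $\omega_m=\mathcal H^m(S^m)=2\pi^{(m+1)/2}/\Gamma(\frac{m+1}2)$, the result is
\[ \|F_0\|^2_{\dot H^{-N/2}}=(2\pi)^{2-N}\tau\,\omega_m\,\frac{\pi^{\frac{p-1}2+m-1}B(m,k)}{2\,\Gamma(\frac N2)\Gamma(\frac{m+1}2)}=S\,\tau\,\omega_m^2 . \]
Finally, $\|F_0\|^2=\tau\,\omega_m^2$ by Lemma \ref{lem:alg}(iii).
\end{proof}

\section{The Kernel and the Potential Identity}\label{sec:kernel}

For $z\neq0$ let $K(z)$ be the action of $R_z$ on $W$, and let $K(0)$ be the mean of $K$ over the unit sphere. By Lemma \ref{lem:alg}(i), $K(0)=\theta I$ for some $\theta\in\R$. We have $|\theta|<1$. Otherwise all the isometries $K(z)$ would equal $\theta I$, and $SO(N)$ would act trivially on $W$.

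\begin{theorem}\label{thm:identity}
For every $F\in\M$,
\begin{equation}\label{eq:identity}
\iint K(x-y)\,dF(y)\cdot dF(x)=\frac1S\,\|F\|^2_{\dot H^{-N/2}} .
\end{equation}
\end{theorem}

For $p=1$ and $N=2k$, polarizing \eqref{eq:identity} and integrating by parts gives \eqref{eq:pde}. In general, the theorem identifies the deficit in \eqref{eq:main} with the loss in the Cauchy--Schwarz inequality.

\begin{corollary}\label{cor:deficit}
Let $F\in\M$, and write $F=\omega\lambda$ with $\lambda=|F|$ and $|\omega|=1$. Then
\[ \|F\|^2-\frac1S\|F\|^2_{\dot H^{-N/2}}=\frac12\iint_{x\ne y}|\omega(x)-R_{x-y}\,\omega(y)|^2\,d\lambda\,d\lambda+(1-\theta)\sum_x\lambda(\{x\})^2 . \]
\end{corollary}

We first derive the corollary from the theorem.

\begin{proof}
By \eqref{eq:identity}, the left side is the integral of $1-K(x-y)\omega(y)\cdot\omega(x)$ with respect to $\lambda\otimes\lambda$. Off the diagonal $K(x-y)$ is an isometry, so the integrand is $\frac12|\omega(x)-R_{x-y}\omega(y)|^2$. On the diagonal it is $1-\theta$.
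\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
The function $K$ is even, homogeneous of degree $0$ and smooth away from the origin, and its values are symmetric operators. Hence $\hat K$ is a homogeneous distribution of degree $-N$, and on $\R^N\setminus\{0\}$
\[ \hat K(\xi)=(2\pi|\xi|)^{-N}\,\Omega(\xi), \]
with $\Omega$ smooth, real, symmetric and homogeneous of degree $0$. From $K(gz)=gK(z)g^{-1}$ we get $\Omega(g\xi)=g\Omega(\xi)g^{-1}$ for $g\in O(N)$. By Lemma \ref{lem:alg}(i) there is a constant $\kappa\in\R$ such that
\begin{equation}\label{eq:kappa}
\Omega(\xi)w\cdot\bar w=\kappa|w|^2\qquad\text{for all }\xi\ne0,\ w\in W_\xi\otimes\C .
\end{equation}

Let $G_t$ be the Gaussian with $\hat G_t(\xi)=e^{-t^2|\xi|^2}$, and let $0<\varepsilon<L$. Then $\hat G_\varepsilon-\hat G_L$ is $|\xi|^2$ times a Schwartz function. The distribution $|\xi|^2\hat K$ is homogeneous of degree greater than $-N$, so it has no part concentrated at the origin. Therefore the Fourier transform of $K*(G_\varepsilon-G_L)$ is the integrable function $(2\pi|\xi|)^{-N}\Omega\,(\hat G_\varepsilon-\hat G_L)$. Fourier inversion and \eqref{eq:kappa} give
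\begin{multline}\label{eq:band}
\iint \big(K*G_\varepsilon-K*G_L\big)(x-y)\,dF(y)\cdot dF(x)\\
=\kappa\int_{\R^N}\frac{|\hat F(\xi)|^2}{(2\pi|\xi|)^N}\,\big(e^{-\varepsilon^2|\xi|^2}-e^{-L^2|\xi|^2}\big)\,d\xi .
\end{multline}

Now let $\varepsilon\to0$ and $L\to\infty$. The operators $K*G_t(z)$ have norm at most one. For every $z$, including $z=0$, we have $K*G_\varepsilon(z)\to K(z)$ and $K*G_L(z)=K*G_1(z/L)\to\theta I$. By continuity, $\hat F(0)=\lim_{t\to0}\hat F(t\eta)$ lies in $W_\eta$ for every $\eta\ne0$, so $\hat F(0)=0$ by Lemma \ref{lem:alg}(iv). Thus the left side of \eqref{eq:band} tends to the left side of \eqref{eq:identity}. The integral on the right increases to $\|F\|^2_{\dot H^{-N/2}}$.

To find $\kappa$ we take $F=F_0$, which belongs to $\M$ by Proposition \ref{prop:test}. For distinct $x,y\in S^m$, the reflection $R_{x-y}$ maps $y$ to $x$ and fixes $\sigma$. Hence
\[ K(x-y)\,P(y\wedge\sigma)^{\otimes k}=P(x\wedge\sigma)^{\otimes k}, \]
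and the left side of \eqref{eq:identity} equals $\|F_0\|^2$. Proposition \ref{prop:test} now gives $\kappa=1/S$. In particular $\kappa>0$, so the limit of \eqref{eq:band} is \eqref{eq:identity} for every $F\in\M$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with the general theorem, from which the other results follow.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Inequality \eqref{eq:main} is immediate from Corollary \ref{cor:deficit}. By Proposition \ref{prop:test} and invariance under similarities, equality holds for the measures listed in the statement. Mollifying $u_0$ gives functions $u_\varepsilon\in C^\infty_c$ with $\|\A u_\varepsilon\|\le\|F_0\|$ and $\|\A u_\varepsilon\|_{\dot H^{-N/2}}\to\|F_0\|_{\dot H^{-N/2}}$. This proves the last assertion.

Suppose now that $F=\omega\lambda\ne0$ gives equality. By Corollary \ref{cor:deficit}, $\lambda$ has no atoms, and
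\begin{equation}\label{eq:aligned}
\omega(x)=R_{x-y}\,\omega(y)\qquad\text{for }\lambda\otimes\lambda\text{-a.e. }(x,y).
\end{equation}

\emph{Step 1: the symmetries of $\omega$.} By Fubini's theorem there is $y_0\in\supp\lambda$ such that \eqref{eq:aligned} holds with $y=y_0$ for a.e. $x$. Translate so that $y_0=0$, and put $\omega_0=\omega(0)$. Then $\omega(x)=R_x\omega_0$ a.e. Let
\[ X=\{x^*:\ x\in\supp\lambda,\ x\ne0\}. \]
This set is nonempty and has no isolated points. By \eqref{eq:aligned}, Lemma \ref{lem:inv} and continuity,
\begin{equation}\label{eq:fixed}
R_{a-b}\,\omega_0=\omega_0\qquad\text{for all distinct }a,b\in X .
\end{equation}

Fix $a\in X$ and let $V$ be the span of $X-a$. Choose $a_j\in X\setminus\{a\}$ with $a_j\to a$ and $(a_j-a)/|a_j-a|\to t\in V$. Let $b\in X\setminus\{a\}$ and $v=a-b$. Applying \eqref{eq:fixed} to the pairs $(a_j,b)$ and $(a,b)$, we see that $\omega_0$ is annihilated by the infinitesimal rotation
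\[ \frac{d}{ds}\Big|_{s=0}R_{v+st}R_v=\frac2{|v|^2}\,(t\otimes v-v\otimes t). \]
By linearity, $\omega_0$ is annihilated by $t\wedge v$ for every $v\in V$. These elements generate the Lie algebra of $SO(V)$. By \eqref{eq:fixed}, $\omega_0$ is also fixed by a reflection in $O(V)$. So it is fixed by all of $O(V)$, and $\dim V\le m$ by Lemma \ref{lem:alg}(v).

\emph{Step 2: the support lies on a sphere.} The support of $F$ is contained in the span of $a$ and $V$. Suppose that this span has dimension at most $m$. Then $\hat F$ is invariant under translations by some $p$-dimensional subspace $\Pi$. For $\xi\notin\Pi$ we get $\hat F(\xi)\in W_{\xi+\eta}\otimes\C$ for all $\eta\in\Pi$. By homogeneity and continuity, $\hat F(\xi)\in W_\eta\otimes\C$ for all nonzero $\eta\in\R\xi+\Pi$. Lemma \ref{lem:alg}(iv) gives $\hat F(\xi)=0$, and so $F=0$, a contradiction.

Therefore $\dim V=m$ and $a\notin V$. The image of $a+V$ under inversion, together with the origin, is a round $m$-sphere whose tangent space at the origin is $V$. It contains $\supp\lambda$. After a similarity we may assume that this sphere is $S^m$, and we again write $y_0$ for the chosen point. Lemma \ref{lem:alg}(v) shows that $\omega_0$ is a multiple of $P(y_0\wedge\sigma)^{\otimes k}$. Since $\omega(x)=R_{x-y_0}\omega_0$, we conclude that
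\[ F=\pm P(x\wedge\sigma)^{\otimes k}\,\rho \]
for a positive measure $\rho$ on $S^m$.

\emph{Step 3: the measure $\rho$ is uniform.} Let $e,e'\in\R^{m+1}$ be orthonormal, and put $z=e+ie'$ and $Z(x)=x\cdot z$. Consider the test $p$-vector
\[ \zeta=z\wedge(e_{m+2}+ib_2)\wedge\dots\wedge(e_{m+p}+ib_p). \]
If $k=1$ we take $b_j=0$. If $k\ge2$ we take orthonormal $b_j\in\R^{m+1}$ orthogonal to $e$ and $e'$, which is possible because $m\ge p$. For $x\in S^m$ we have $(x\wedge\sigma)\cdot\zeta=Z$ and $(x\wedge\sigma)\cdot R_e\zeta=-\bar Z$. Lemma \ref{lem:alg}(ii), applied to $\hat F(se)$, yields
\[ \int(Z^k-\bar Z^k)\,e^{-2\pi is\,x\cdot e}\,d\rho(x)=0\qquad\text{for all }s\ne0 . \]
Expanding in powers of $s$, we obtain
\begin{equation}\label{eq:moments}
\int(Z^k-\bar Z^k)\,(Z+\bar Z)^d\,d\rho=0
\end{equation}
for all integers $d\ge0$ and all orthonormal pairs $e,e'$.

The complex measures on $S^m$ that satisfy \eqref{eq:moments} form a weakly$^*$ closed linear space that is invariant under $O(m+1)$. This space contains each spherical harmonic component of $\rho$, since such a component is an average of rotated copies of $\rho$ against a character. If the component of some degree $l\ge1$ were nonzero, then by irreducibility the space would contain all harmonics of degree $l$, and in particular $\bar Z^l$. But for $d=|k-l|<k+l$, invariance of $\mathcal H^m$ under the rotations of the plane of $e,e'$ gives
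\[ \int_{S^m}(Z^k-\bar Z^k)(Z+\bar Z)^d\,\bar Z^l\,d\mathcal H^m=\int_{S^m}|Z|^{2\max(k,l)}\,d\mathcal H^m>0 . \]
This contradicts \eqref{eq:moments}. Hence $\rho$ is a multiple of $\mathcal H^m|_{S^m}$, and $F$ is a multiple of $F_0$.
\end{proof}

We next specialize to $p=1$.

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
For $p=1$, the space $W$ consists of the trace-free symmetric tensors and $\A=\tf^k$. For a unit vector $e$, the number $\tau=Pe^{\otimes k}\cdot e^{\otimes k}$ is the value at $e$ of the harmonic projection of $(e\cdot x)^k$. This is the value at $1$ of the monic Gegenbauer polynomial of degree $k$ and index $(N-2)/2$, or of the monic Chebyshev polynomial if $N=2$. Thus
\[ \tau=\prod_{j=1}^{k-1}\frac{N-2+j}{N-2+2j},\qquad C_{N,k}^2=\frac S\tau . \]
The measure $F=\tf^ku$ belongs to $\M$, and $\hat F=(2\pi i)^k\,\hat u\,P\xi^{\otimes k}$. So $\hat u$ is a continuous function away from the origin, and
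\[ \|F\|^2_{\dot H^{-N/2}}=\tau\,\|u\|^2_{\dot H^{k-N/2}} . \]
Inequality \eqref{eq:scalar} and the optimality of $C_{N,k}$ now follow from Theorem \ref{thm:main}.

By that theorem and Proposition \ref{prop:test}, equality holds if and only if $\tf^k(u-\tilde u)=0$ for some $\tilde u=c\,(r^2-|x-x_0|^2)_+^{k-1}$. In that case the Fourier transform of $u-\tilde u$ is supported at the origin. So $u-\tilde u$ is a polynomial in $L^q$, and it vanishes. For the same reason, when $N=2k$ the function $u$ coincides with the $L^2$ function whose Fourier transform is $\hat u$ off the origin. The left side of \eqref{eq:scalar} is then $\|u\|_{L^2}$.
\end{proof}

The two corollaries remain.

\begin{proof}[Proof of Corollary \ref{cor:strauss}]
Write $v=(-\partial_2u,\partial_1u)$ with $u$ a tempered distribution, and let $F=\tf^2u$. Both $F$ and $Ev$ are symmetric and trace-free, with $(Ev)_{11}=-F_{12}$ and $(Ev)_{12}=F_{11}$. Hence $F\in\M$ for $N=k=2$ and $p=1$, and $\|F\|=\int|Ev|$. Moreover $\|F\|^2_{\dot H^{-1}}=\frac12\|v\|^2_{L^2}$ and $S=1/(8\pi)$, so the inequality follows from \eqref{eq:main}.

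Equality holds if and only if $Ev=E\tilde v$, where $\tilde v$ is the rotated gradient of a function $c\,(r^2-|x-x_0|^2)_+$. Then $v-\tilde v$ is an infinitesimal rigid motion in $L^2$, and so it is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weyl}]
Take $N=4$ and $p=k=2$. For null $\zeta$, the tensor $\zeta\otimes\zeta$ has the symmetries of a curvature tensor and vanishing traces. The algebraic Weyl tensors form an irreducible $O(4)$-module, so they are exactly the elements of $W$. The linearized Riemann tensor of $h$ is a multiple of $d^{\otimes2}h$. Hence $\mathcal W(h)$ is a multiple of $\A h$ and belongs to $\M$.

For trace-free and divergence-free $h$, the linearized scalar curvature vanishes. The Fourier transforms of the linearized Riemann and Ricci tensors have squared norms $(2\pi|\xi|)^4|\hat h|^2$ and $\frac14(2\pi|\xi|)^4|\hat h|^2$, respectively. The identity $|\mathrm{Weyl}|^2=|\mathrm{Rm}|^2-2|\mathrm{Ric}|^2$ then gives
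\begin{equation}\label{eq:weyl}
|\widehat{\mathcal W(h)}(\xi)|^2=\tfrac12(2\pi|\xi|)^4|\hat h(\xi)|^2 .
\end{equation}
Thus $\|\mathcal W(h)\|^2_{\dot H^{-2}}=\frac12\|h\|^2_{L^2}$. Since $S=1/(96\pi^2)$, Theorem \ref{thm:main} gives the inequality, and shows that in the case of equality $\mathcal W(h)$ is carried by a round $2$-sphere.

Finally, by \eqref{eq:Wprime} and \eqref{eq:weyl}, the symbol of $\mathcal W$ maps the trace-free symmetric tensors of $\xi^\perp$ bijectively onto $W_\xi$. Inverting it on $\hat F_0$ defines a real, trace-free and divergence-free $h$ with $\mathcal W(h)=F_0$. This $h$ lies in $L^2$ by \eqref{eq:weyl} and Proposition \ref{prop:test}, and it gives equality.
\end{proof}

\end{document}
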